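# Short proofs of Prezelj's theorems on conic neighbourhoods of 1-convex submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a$ be a holomorphic section of a submersion onto a 1-convex manifold. Prezelj proved that every holomorphic vector bundle is Nakano positive on a conic neighbourhood of $a$, and that suitable Stein conic neighbourhoods carry vertical sprays. We give short, independent proofs of both theorems. The metric is given by one explicit formula. The sprays are translations in a holomorphic conic tubular neighbourhood, which comes from the inverse function theorem.

## 1. Introduction

Throughout, $X$ is a 1-convex manifold with exceptional set $S$, $\pi:Z\to X$ is a holomorphic submersion, and $a:X\to Z$ is a holomorphic section. The set $U\Subset X$ is open. In [P2] it is a sublevel set of a plurisubharmonic exhaustion, but we need only relative compactness. We fix smooth Hermitian metrics on all manifolds and bundles, and regard functions on $X$ as functions on $Z$.

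For an analytic set $\Sigma\subset X$, put $d_\Sigma=\min\{1,\operatorname{dist}(\cdot,\Sigma)\}$. A neighbourhood of $a(U\setminus\Sigma)$ is *conic along* $a(\Sigma)$ if its width decreases at most polynomially [PS, §2.2]. That is, for some $c,k>0$ it contains
$$\{z\in\pi^{-1}(U):\ \operatorname{dist}(z,a(\pi z))<c\,d_\Sigma(\pi z)^k\}.$$
A tensor has *polynomial poles* on a set if each of its local coefficients, and each derivative of them, is locally bounded by a negative power of the distance to that set.

**Theorem 1.** *Let $E\to Z$ be a holomorphic vector bundle, with smooth reference metric $h_E$. There are a neighbourhood $V_T$ of $a(\overline U)$ and a smooth Hermitian metric $h$ on $E$ over $V_T\setminus\pi^{-1}(S)$ such that:*

*(a) $h$ has polynomial poles on $\pi^{-1}(S)$, and $C^{-1}d_S^{-2}h_E\le h\le Cd_S^{-k}h_E$ for some $C,k$;*

*(b) $h$ is Nakano positive on an open neighbourhood $V\subset V_T$ of $a(\overline U\setminus S)$ that is conic along $a(S)$;*

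*(c) the curvature of $h$ on $V$ has polynomial poles on $a(S)$ and is smooth up to the boundary elsewhere.*

**Theorem 2.** *Let $g\in\mathcal O(X)$, with $\Sigma:=g^{-1}(0)\supset S$. There are Stein neighbourhoods $V'\subset V$ of $a(\overline U\setminus\Sigma)$, both conic along $a(\Sigma)$, and $\varepsilon>0$ with the following property. For every $p\in\mathbb N$ there are bounded, commuting, holomorphic vertical vector fields $\zeta_1,\dots,\zeta_m$ on $V$ such that:*

*(a) they span $\ker d\pi$ at every point of $V$, and $|\zeta_i|\le C|g|^p$;*

*(b) their joint flow is a holomorphic map $V'\times\{t\in\mathbb C^m:|t|<\varepsilon\}\to V$, and hence a dominating local spray.*

### Previous work

These are Theorems 1.1 and 1.2 of Prezelj [P2]. They fill a gap in her relative Oka principle [P1]. Stopar [St] discusses that gap and obtains sprays under an additional hypothesis on the submersion. For smooth $S$, the metric construction was extended to other bidegrees in [P3]. Kusakabe and Matsumura [KM] recently constructed local sprays on weakly pseudoconvex manifolds with a positive line bundle, but no such hypothesis is available on $Z$.

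To my knowledge, [P2] contains the only proof of the two theorems. It builds almost holomorphic sections and a degenerating Kähler metric on $Z$, and follows their errors through several curvature computations. It then takes Stein cones from [P1], solves weighted $\bar\partial$-equations on them, and converts $L^2$ bounds into pointwise bounds.

### What is new

The proofs below use none of those constructions and no result of [P1] or [P2]. For Theorem 1, positivity is computed only at points of the section, and the mean value theorem supplies the cone. Theorem 2 follows, without using Theorem 1, from a linearization that I have not found in the literature. Put $N=a^*\ker d\pi$.

**Theorem 3.** *Let $g$ and $\Sigma$ be as in Theorem 2. There are an open set $D\supset\overline U$, a number $b_0>0$, and a fibre-preserving holomorphic map*
$$\Phi:\{v\in N|_D:|v|<b_0\}\to Z,\qquad \Phi(0_x)=a(x),$$
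*which over $D\setminus\Sigma$ is a biholomorphism onto a neighbourhood of $a(D\setminus\Sigma)$ that is conic along $a(\Sigma)$.*

This yields the Stein cones and the vector fields together. It also gives two properties in Theorem 2 that are not asserted in [P2]: the fields commute, and they span on all of $V$.

Several ideas are borrowed. Twisting by a determinant to gain Nakano positivity goes back to Demailly and Skoda [DS] and is also used in [P2]. Large weights in the normal directions are familiar from Stein neighbourhood constructions [De]. In §4, the rescaling imitates Tougeron's implicit function theorem [To], and the argument that the error vanishes is Kuranishi's [Ku].

## 2. Preliminaries

Working on each component and discarding vacuous cases, we assume that $X$ is connected and noncompact and that $g\not\equiv0$. Positive constants $c,C$ may change from line to line.

### Classical tools

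We use Cartan's Theorems A and B, Grauert's direct image theorem, and the following three facts.

**(T1) Remmert reduction** [Gr]. There is a proper holomorphic surjection $\rho:X\to Y$ onto a Stein space, with $\rho_*\mathcal O_X=\mathcal O_Y$, such that $\rho(S)$ is finite and $\rho:X\setminus S\to Y\setminus\rho(S)$ is biholomorphic.

**(T2) Nullstellensatz and Łojasiewicz inequality** [GR, Ło]. If $u,f$ are tuples of holomorphic functions with $\{u=0\}\subset\{f=0\}$, then on each compact set $|u|\ge c|f|^k$ and $|u|\ge c\,d_{\{u=0\}}^k$ for some $k$. A coherent sheaf with finite support is annihilated by a power of any holomorphic function vanishing on that support.

**(T3) The $\bar\partial$-Neumann theorem** ([FK, (3.1.14), (4.3.1)]; see also [KR] and [Hö, §3.4]). Let $D$ be a relatively compact, smoothly bounded, strongly pseudoconvex open set in a complex manifold, and let $F$ be a holomorphic vector bundle near $\overline D$. Then:

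- The maximal operator $\bar\partial:L^2_{0,q}(D,F)\to L^2_{0,q+1}(D,F)$ has closed range for all $q\ge0$.
- The natural map from its cohomology in degree $(0,1)$ to $H^1(D,F)$ is an isomorphism.
- Kohn's operator $\mathcal K:L^2_{0,1}(D,F)\to L^2(D,F)$ is bounded between the Sobolev spaces $W^s$ for every integer $s\ge0$, and $\bar\partial\mathcal K$ is the orthogonal projection onto the range of $\bar\partial$.

The linear result (T3) is used only in §4, on one fixed domain in $X$.

Pull back a smooth strictly plurisubharmonic exhaustion of $Y$, and choose two regular sublevel sets with
$$\overline U\cup S\subset D\Subset X'\Subset X.$$
Then $D$ is as in (T3), and $\rho(D)$ and $\rho(X')$ are Stein. The function $g$ descends to $Y$, so $D\setminus\Sigma\cong\rho(D)\setminus\{g=0\}$ is Stein too.

**Lemma 4.** *Let $F$ be a holomorphic vector bundle on $X$.*

*(i) There is a holomorphic bundle map $A:X\times\mathbb C^m\to F$ that is surjective over $X'\setminus S$.*

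*(ii) There is a tuple $f$ of holomorphic functions on $X$ whose zero set in $X'$ is $S$ and which is an immersion on $X'\setminus S$.*

*(iii) Let $g\in\mathcal O(X)$ vanish on $S$. For all large $k$ we have $g^kH^1(D,F)=0$, and there is a holomorphic bundle map $A^\sharp:F|_{X'}\to X'\times\mathbb C^m$ with $AA^\sharp=g^k\,\mathrm{id}$.*

*Proof.* (i) By Theorem A, finitely many global sections generate the coherent sheaf $\rho_*F$ on the compact set $\rho(\overline{X'})$.

(ii) Choose finitely many $f_i\in\mathcal O(Y)$ generating the ideal of $\rho(S)$ on that compact set. Choose finitely many $y_j\in\mathcal O(Y)$ giving a local embedding at each of its points. Take $f=(f_i,\,f_iy_j)_{i,j}\circ\rho$.

(iii) On $\rho(X')$, consider $R^1\rho_*F$ and the cokernel of the map
$$\rho_*\mathcal Hom(F,\mathcal O^m)\to\rho_*\mathcal End(F)$$
given by composition with $A$. Both sheaves are coherent and supported in $\rho(S)$, so $g^k$ annihilates them for large $k$. By Theorem B, $g^k\,\mathrm{id}$ lifts to a global section $A^\sharp$. By Theorem B and the Leray sequence, $H^1(D,F)=\Gamma(\rho(D),R^1\rho_*F)$. ∎

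### A fibre coordinate

Cover $\overline D$ by finitely many small open sets $X_j$. Submersion charts give fibre-preserving biholomorphisms $w_j$ from neighbourhoods of $a(X_j)$ into $N|_{X_j}$, with $w_j\circ a=0$ and with fibre derivative equal to the identity along $a$. Choose $\chi_j\in C_c^\infty(X_j)$ with $\sum\chi_j=1$ near $\overline D$, and put
$$w=\sum_j\chi_jw_j .$$
This map is smooth and holomorphic on fibres, and $w=w_j+O(|w_j|^2)$. It is therefore a fibre-preserving diffeomorphism from a neighbourhood of $a(\overline D)$ onto an open subset of $N$.

Scale the metric of $N$ so that this open set contains the closed unit ball bundle over $\overline D$. Let $T\subset Z$ be the compact preimage of that ball bundle. On $T$, $|w(z)|$ is comparable to $\operatorname{dist}(z,a(\pi z))$. By (T2), the sets $\{|w|<c|f|^k\}$ and $\{|w|<c|g|^k\}$ over $D$ are thus conic along $a(S)$ and $a(\Sigma)$ respectively.

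## 3. Proof of Theorem 1

Let $F=a^*E$, of rank $r$, and take $A$ and $f$ from Lemma 4. Applying Lemma 4(i) to $F^*$ and transposing gives a holomorphic map $B$ from $F$ to a trivial bundle, injective over $X'\setminus S$. In a local holomorphic frame of $F$, put
$$\delta=|f|^2,\qquad \Delta=\det(B^*B)\det(AA^*).$$
By the Cauchy–Binet formula, $\Delta$ is the sum of the squared moduli of the $r\times r$ minors of $BA$. So it is independent of the frame and positive on $X'\setminus S$. Scale $f$ so that $\delta\le1/2$ on $\overline D$. Constants can then be absorbed into powers of $\delta$.

A neighbourhood of $T$ deformation retracts along the fibres onto the section. Hence there is a smooth isomorphism $J:E\to\pi^*F$ near $T$ that is the identity along $a$. Let $V_T$ be the interior of $T$. We show that, for a suitable integer $M$, the required metric is
$$\boxed{\ |v|_h^2=\frac{|BJv|^2\,e^{-\delta}}{\Delta^r\,\delta\,(\delta^M+|w|^2)}\ }\tag{1}$$

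Recall that a metric $|v|^2=v^*Hv$ has the Nakano form
$$\theta_H(\tau)=\sum_{i,j}\tau_j^*\big(\bar\partial_jH\,H^{-1}\partial_iH-\partial_i\bar\partial_jH\big)\tau_i,\qquad \tau=\sum_i\partial_i\otimes\tau_i .\tag{2}$$
At a given point, write $\tau=\sum_{\lambda=1}^r\xi_\lambda\otimes e_\lambda$ with $(e_\lambda)$ orthonormal for $H$. If $\mathcal L$ denotes the Levi form, (2) gives
$$e^{\psi}\theta_{He^{-\psi}}(\tau)=\theta_H(\tau)+\sum_\lambda\mathcal L\psi(\xi_\lambda),\qquad
\mathcal L(\log\det H)(\xi)=-\sum_\mu\theta_H(\xi\otimes e_\mu).\tag{3}$$

**Step 1: the metric $h_0=\Delta^{-r}B^*B$ on $F$ is Nakano semipositive over $X'\setminus S$.**

Let $P=I-B(B^*B)^{-1}B^*$, an orthogonal projection. By (2),
$$q(\tau):=-\theta_{B^*B}(\tau)=\Big|P\sum_i(\partial_iB)\tau_i\Big|^2\ge0 .$$
The function $\log\det(AA^*)$ is plurisubharmonic, again by Cauchy–Binet. So the Cauchy–Schwarz inequality and (3) give
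$$q(\tau)\le r\sum_\lambda q(\xi_\lambda\otimes e_\lambda)\le r\sum_\lambda\mathcal L(\log\det B^*B)(\xi_\lambda)\le r\sum_\lambda\mathcal L(\log\Delta)(\xi_\lambda).$$
By (3), this says that $\theta_{h_0}\ge0$.

**Step 2: polynomial bounds.**

Call a function *moderate* if, near each point of $T$, it is a quotient $u_1/u_2$ of smooth functions with $u_2\ge c\delta^k$ on $T$ for some $k$. Sums, products and derivatives of moderate functions are moderate. In particular, moderate functions have polynomial poles on $\pi^{-1}(S)$.

Let $H=\Delta^{-r}(BJ)^*(BJ)$, which restricts to $h_0$ along $a$. By (T2), $\Delta\ge c\delta^k$ for some $k$, so $H$ is moderate. By Cramer's rule, $H^{-1}$ is smooth across $\pi^{-1}(S)$, so $H\ge c\,h_E$. By (1) and (2), the matrices of $h$, $h^{-1}$, $\theta_H$ and $\theta_h$ are moderate, and $h\ge c\,\delta^{-1}h_E$. Since $\delta\le Cd_S^2$, this proves (a).

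**Step 3: positivity along the section.**

At a point of $a(\overline D\setminus S)$, split tangent vectors as $\xi=\xi'+\xi''$, with $\xi'$ tangent to $a(X)$ and $\xi''\in N$. Split tensors accordingly. Use the direct sum metric on $TX\oplus N$ and the metric $H$ on $E$.

By Step 2, and by (T2) applied to the maximal minors of $df$, there is an integer $k$, independent of the point and of $M$, such that
$$\|\theta_H\|\le\delta^{-k},\qquad |df(\xi')|^2\ge\delta^k|\xi'|^2 .$$

We have $h=He^{-\psi}$, where
$$\psi=\delta+(M+1)\log\delta+\log(1+\delta^{-M}|w|^2).$$
The first term has Levi form $|df(\xi')|^2$, and the second is plurisubharmonic. Since $w=w_j+O(|w_j|^2)$, the third has Levi form $\delta^{-M}|\xi''|^2$ at points of the section. Also $\theta_H(\tau')=\theta_{h_0}(\tau')\ge0$, by (2) and Step 1. Hence (3) gives
$$e^\psi\theta_h(\tau)\ \ge\ \delta^k|\tau'|^2-2\delta^{-k}|\tau'||\tau''|+(\delta^{-M}-\delta^{-k})|\tau''|^2 .$$
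The middle term has modulus at most $\frac12\delta^k|\tau'|^2+2\delta^{-3k}|\tau''|^2$. Take $M=3k+2$, so that $\delta^{-M}\ge4\delta^{-3k}$. Then
$$e^\psi\theta_h(\tau)\ge\tfrac12\delta^k|\tau|^2\qquad\text{on }a(\overline D\setminus S).\tag{4}$$

**Step 4: the cone.**

Cover $a(\overline D)$ by finitely many relatively compact product charts, with balls as fibres, in which $E$ is trivial. By (4) and Step 2, there is $\ell\ge1$ such that in these charts the matrix of $\theta_h$ is at least $\delta^\ell I$ on the section, and its first derivatives are $O(\delta^{-\ell})$. Since $\delta$ is constant on fibres, the mean value theorem gives
$$\theta_h\ge\big(\delta^\ell-C\delta^{-\ell}|w|\big)I .$$
So $h$ is Nakano positive on the conic neighbourhood
$$V=\{z\in V_T:|w|<c\,\delta^{2\ell}\}$$
for small $c$. This proves (b).

On $\overline V$ we have $\operatorname{dist}(z,a(S))\le Cd_S(\pi z)$ if $S\neq\emptyset$. The curvature is moderate, and it is smooth near every point of $T\setminus\pi^{-1}(S)$. This proves (c). ∎

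*Remark (not used below).* The proof in [P2] writes the size of $h$ with a single exponent. This is not part of the theorem stated there, and the two exponents in (a) cannot in general be equal.

Indeed, let $S$ be Laufer's exceptional curve with normal bundle $\mathcal O(1)\oplus\mathcal O(-3)$ [La], and let $E$ be the trivial line bundle. Equal exponents would give a plurisubharmonic function $\log d_S+O(1)$ near $S$. On the blow-up of $S$, with exceptional divisor $\Gamma$, this defines a metric on $\mathcal O(-\Gamma)$ with bounded plurisubharmonic weights. That is impossible, because $\mathcal O(-\Gamma)$ has degree $-1$ on the curve in $\Gamma$ given by the summand $\mathcal O(1)$.

## 4. A holomorphic family of sections

Scale $g$ so that $|g|\le1$ on $\overline D$. From now on, $A$, $A^\sharp$ and $k\ge1$ are those of Lemma 4 for $F=N$, and we put $G=g^k$. Thus
$$G\cdot H^1(D,N)=0,\qquad AA^\sharp=G\,\mathrm{id}.$$

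**Proposition 5.** *For small $t\in\mathbb C^m$ there are sections $u_t=At+O(|t|^2)$ of $N$, with error uniform on $\overline D$, such that*
$$\sigma(x,t)=w^{-1}\big(G(x)u_t(x)\big)$$
*is holomorphic in $(x,t)$ for $x\in D$.*

*Proof.* Write $\|\cdot\|$ for the $L^2$ norm on $D$.

**Step 1: a linear estimate.** For every $N$-valued $(0,1)$-form $\beta$ of class $C^1(\overline D)$,
$$\|\bar\partial\mathcal K(G\beta)-G\beta\|\le C\|\bar\partial\beta\|.\tag{5}$$
To see this, let $\beta_0$ be the orthogonal projection of $\beta$ onto $\ker\bar\partial$. Closed range gives $\|\beta-\beta_0\|\le C\|\bar\partial\beta\|$. Since $G$ annihilates $H^1(D,N)$, (T3) shows that $G\beta_0$ lies in the range of $\bar\partial$. The point of that range nearest to $G\beta$ is $\bar\partial\mathcal K(G\beta)$. So the left side of (5) is at most $\|G(\beta-\beta_0)\|$, which proves (5).

**Step 2: the equation for holomorphic sections.** For $x\in\overline D$ and $v\in N_x$ with $|v|\le1$, put
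$$Q(v)=\sum_j\bar\partial\chi_j(x)\otimes w_j(w^{-1}v).$$
This is smooth, and holomorphic on fibres. It is $O(|v|^2)$, because $w_j(w^{-1}v)=v+O(|v|^2)$ and $\sum\bar\partial\chi_j=0$.

Now let $v$ be a $C^1$ section of $N$ over $\overline D$ with $|v|\le1$, and let $\sigma=w^{-1}\circ v$. Since $\pi\circ\sigma=\mathrm{id}$, the antilinear part $\bar\partial\sigma$ of $d\sigma$ is vertical. Hence $\bar\partial(w_j\circ\sigma)=w_j'\,\bar\partial\sigma$, where a prime denotes the fibre derivative. Differentiating
$$v=\sum_j\chi_j\,(w_j\circ\sigma)\qquad\text{and}\qquad Q(v)=\sum_j\bar\partial\chi_j\otimes(w_j\circ\sigma),$$
and using $\sum\bar\partial\chi_j=0$ again, we get
$$\bar\partial v-Q(v)=w'\,\bar\partial\sigma,\qquad
\bar\partial\big(Q(v)\big)=-\sum_j\bar\partial\chi_j\wedge(w_j'-w')\,\bar\partial\sigma .$$
On the compact set $T$, the map $w'$ is invertible, and $w_j'-w'=O(|w|)$ over $\operatorname{supp}\chi_j$. Therefore $\sigma$ is holomorphic exactly when $\bar\partial v=Q(v)$, and in all cases
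$$\big|\bar\partial\big(Q(v)\big)\big|\le C\,|v|\,|\bar\partial v-Q(v)|.\tag{6}$$

**Step 3: rescaling.** Substitute $v=Gu$, and put
$$R(u)=G^{-2}Q(Gu),\qquad \eta(u)=\bar\partial u-GR(u).$$
In a local frame, $Q=\sum_{|\alpha|\ge2}c_\alpha(x)v^\alpha$. So
$$R=\sum_{|\alpha|\ge2}G^{|\alpha|-2}c_\alpha(x)u^\alpha\tag{7}$$
has no singularity on $\Sigma$. We have $\bar\partial v-Q(v)=G\eta(u)$ and $\bar\partial(Q(v))=G^2\bar\partial(R(u))$. The factor $|G|^2$ thus cancels from (6), and since $\Sigma$ is nowhere dense,
$$\big|\bar\partial\big(R(u)\big)\big|\le C\,|u|\,|\eta(u)|\qquad\text{on }D.\tag{8}$$

**Step 4: solving $\eta(u)=0$.** Fix an integer $s>\dim_{\mathbb C}X+1$. Then $W^s(D)$ is a Banach algebra that embeds in $C^1(\overline D)$. By Cauchy's estimates in the fibres, the coefficient of $u^\alpha$ in (7) has $C^s$ norm at most $C^{|\alpha|}$. Hence $u\mapsto R(u)$ is a holomorphic map from a ball about $0$ in $W^s(D,N)$ to $W^s_{0,1}(D,N)$, and it vanishes to second order at $0$.

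By (T3) and the inverse function theorem, the equation
$$u-\mathcal K\big(GR(u)\big)=At$$
has, for small $t$, a solution $u_t=At+O(|t|^2)$ in $W^s$ that depends holomorphically on $t$.

The section $At$ is holomorphic, so $\eta(u_t)=\bar\partial\mathcal K(GR(u_t))-GR(u_t)$. Now (5) and (8) give
$$\|\eta(u_t)\|\le C\big\|\bar\partial\big(R(u_t)\big)\big\|\le C'|t|\,\|\eta(u_t)\| .$$
For small $t$, this forces $\eta(u_t)=0$. By Step 2, $\sigma(x,t)$ is holomorphic in $x$. It is holomorphic in $t$ because $w^{-1}$ is holomorphic on fibres. Being continuous, it is jointly holomorphic. ∎

## 5. Proofs of Theorems 3 and 2

### Proof of Theorem 3

For $x\in D$ and $v\in N_x$ with $|v|<b_0$, where $b_0$ is small, define
$$\Phi(v)=\sigma\big(x,\ G(x)A^\sharp v\big).$$
This map is holomorphic and fibre-preserving, and $\Phi(0_x)=a(x)$. For $t=G(x)A^\sharp v$, Proposition 5 gives $u_t(x)=G(x)^2v+O(|G(x)|^2|v|^2)$. So for $x\in D\setminus\Sigma$,
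$$w(\Phi(v))=G(x)^3\,\gamma_x(v),\qquad \gamma_x(v)=v+O(|v|^2),\tag{9}$$
where $\gamma_x$ is holomorphic and the error is uniform in $x$.

After decreasing $b_0$, Cauchy's estimates give $\|\gamma_x'-I\|\le\frac12$ on $\{|v|<b_0\}$ for all such $x$. Hence $\gamma_x$ is injective with invertible derivative. By the contraction principle, for each $b\le b_0$ the image of the ball of radius $b$ contains the ball of radius $b/2$.

Thus, over $D\setminus\Sigma$, the map $\Phi$ is a biholomorphism onto an open set containing the cone $\{|w|<\frac12b_0|G|^3\}$. ∎

### Proof of Theorem 2

**The neighbourhoods.** For $b>0$, let
$$\Omega_b=\{v\in N|_{D\setminus\Sigma}:\ |A^\sharp v|<b\,|G|\}.$$
The injective bundle map $A^\sharp/G$ identifies $\Omega_b$ with a closed submanifold of $(D\setminus\Sigma)\times\{t\in\mathbb C^m:|t|<b\}$. So $\Omega_b$ is Stein.

Since $v=A(A^\sharp v/G)$, and $A$ and $A^\sharp$ are bounded on $\overline D$, over $D\setminus\Sigma$ we have
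$$\{|v|<cb\,|G|\}\subset\Omega_b\subset\{|v|<Cb\}.$$
Fix $b$ with $2Cb<b_0$, and put
$$V=\Phi(\Omega_{2b}),\qquad V'=\Phi(\Omega_b).$$
These are Stein neighbourhoods of $a(D\setminus\Sigma)$. By (9) and the inclusion of balls proved above, both contain a cone $\{|w|<c|G|^4\}$ over $D$. So both are conic along $a(\Sigma)$.

**The vector fields.** We may assume $p\ge k$. Let $A_1,\dots,A_m$ be the sections of $N$ that form the columns of $A$. Regard $g^pA_i$ as a vertical vector field on $N$, constant on each fibre, and set
$$\zeta_i=\Phi_*(g^pA_i)\qquad\text{on }V.$$
These fields are holomorphic and vertical, and they commute. They span $\ker d\pi$, because $A$ is surjective over $D\setminus\Sigma$. By (9), $w'\zeta_i=G^3\gamma_x'\,g^pA_i$, so $|\zeta_i|\le C|g|^{p+3k}$. In particular they are bounded and vanish to order at least $p$ on $a(\Sigma)$. This proves (a).

**The flows.** The joint flow is a translation:
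$$\Psi(\Phi(v),t)=\Phi(v+g^pAt).$$
Since $|g|^p\le|G|$, we have $|A^\sharp(g^pAt)|\le C|G||t|$ with $C$ independent of $p$. So if $v\in\Omega_b$ and $|t|<\varepsilon:=b/C$, then $v+g^pAt\in\Omega_{2b}$. Flows starting in $V'$ therefore remain in $V$, which proves (b). ∎

Along the section, the spray is $\Psi(a(x),t)=\Phi(g(x)^pA(x)t)$. This formula is holomorphic on all of $D\times\{|t|<\varepsilon\}$ and equals $a(x)$ for $x\in\Sigma$. So we also recover the holomorphic extension across $\Sigma$ with which [P2] concludes.
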